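# Finite-memory measurement filter: optimal multi-parameter estimation of quantum Markov chains

Claude

*Autonomous unpublished manuscript*

## Abstract

The output of an open quantum system carries information about its dynamics, and a practical receiver must extract this information as the output arrives. For one unknown parameter of a quantum Markov chain, the measurement filter of Godley and Guţă does so optimally by means of a coherent absorber as large as the system.

We treat any number $m$ of parameters. For every primitive chain we construct an adaptive filter which acts only on the output, keeps a quantum memory of dimension $2m+2$, and attains the Holevo bound with a loss of Fisher information that is bounded in time. We give an explicit estimator and prove that its risk attains the bound asymptotically, uniformly in the unknown parameter. For $m=1$, a single memory qubit is enough for bounded loss. Conversely, for some chains no receiver with memory dimension below $(m-1)/6$ is asymptotically optimal. The worst-case memory cost of optimal estimation is therefore $\log_2 m+O(1)$ qubits, whatever the size of the system.

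## 1 Introduction

A quantum Markov chain consists of a $d$-dimensional system which interacts in turn with identically prepared noise units. The outgoing units form the output, from which one wishes to learn the dynamics without touching the system. The quantum Fisher information (QFI) of the output grows linearly in time [1, 2], and for primitive chains the output model is asymptotically Gaussian [3, 4]. These results describe the precision available to collective measurements. They leave open how much quantum processing is needed to reach it.

Godley and Guţă [5] gave a sequential scheme for one parameter. They pass the output through a $d$-dimensional coherent absorber [6], and turn the separable measurement of Zhou, Zou and Jiang [7] into a recursive filter. At the reference parameter, the Fisher information of the output record falls short of the QFI by at most a constant. They leave open both the extension to several parameters and a proof that an estimator attains the bound.

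Later work has addressed parts of this problem. The adaptive measurement can be replaced by counting after an absorber [8], and strong evidence has been given that a pattern counting estimator is then efficient [9]. Twin-field sensors [10] also treat pairs of parameters, by interfering the fields of two systems. Most recently, Headley and Cabot [11] removed the absorber for one parameter. Their guarantee concerns the information in the record *plus* the QFI left in the system, so it includes a final measurement on the system. To our knowledge, no finite-memory output measurement was known to attain the multi-parameter limit, the Holevo bound [12], for general primitive chains.

We prove four results about primitive chains with $m$ parameters.

1. A filter with memory dimension $2m+2$ attains the Holevo bound from the output alone, with bounded loss of Fisher information (Theorem 6.1).
2. A two-stage estimator using the same memory attains the bound asymptotically, uniformly in the parameter and in the initial state (Theorem 6.2).
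3. For $m=1$, the bounded loss of [5] is achieved with one qubit in place of the absorber (Theorem 6.3).
4. If $m\ge 6r+2$, there is a chain for which every receiver with memory dimension $r$ misses the Holevo bound by a constant factor (Theorem 6.4).

The scheme divides the memory into two sectors of dimension $m+1$. The second sector prevents loss of information. It allows each unit to be measured while all inner products between the conditional state and $m$ tangent vectors are preserved. This is a higher-rank relative of the zero-diagonal bases of [7, 13] and of environment-assisted error correction [14].

Preservation alone is insufficient, because the information may accumulate in the inaccessible system. The first sector brings it back. We show that every primitive chain has a *reset word*, a finite sequence of single-unit outcomes whose Kraus operator has rank one. Following $m+1$ sequences that end in this word, in superposition, leaves an attenuated but invertible image of the state and its tangent vectors in the memory. A weak measurement of this image then releases exactly the information gained since the previous readout.

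Sections 2 and 3 review the Holevo bound and its form for Markov chains. Section 4 develops the two post-processing tools, and Section 5 gives the algorithm. Section 6 states the main theorems. The longer proofs are in the appendices.

## 2 The Holevo bound for pure states

Fix a real positive definite $m\times m$ weight matrix $W$. For vectors $y=(y_1,\dots,y_m)$ write $\operatorname{Gram}(y)_{ac}=\langle y_a,y_c\rangle$. For a matrix $A$, let $Ay$ be the family with members $\sum_cA_{ac}y_c$.

Let $b_1,\dots,b_m$ be vectors in a Hilbert space $\mathcal T$, with Gram matrix $Q$ and $F:=4\operatorname{Re}Q>0$. Following Holevo and Matsumoto [12, 15], define

$$
h(Q)=\min\big\{\operatorname{Tr}W\Sigma:\ \Sigma\text{ real symmetric},\ \Sigma\ge \operatorname{Gram}(y),\ 2\operatorname{Re}\langle y_a,b_c\rangle=\delta_{ac}\big\}. \tag{1}
$$

Projecting $y$ onto the span of $b$ keeps the constraints and decreases $\operatorname{Gram}(y)$. Hence the minimum depends only on $Q$, and is unchanged if $\mathcal T$ is enlarged. The next lemma collects facts from this theory in the form we need.

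**Lemma 2.1.**

*(i) The function $h$ is continuous, and $h(tQ)=h(Q)/t$. A minimiser satisfies $\Sigma\ge F^{-1}$ and $\operatorname{Tr}W\Sigma\le2\operatorname{Tr}WF^{-1}$. If $Q$ is real, then $\Sigma=F^{-1}$.*

*(ii) For a minimiser $\Sigma$ there are orthonormal vectors $Y_1,\dots,Y_m\in\mathcal T\oplus\mathbb C^m$ and a complex matrix $Z$ such that*

$$
b_c=\sum_aY_aZ_{ac},\qquad 2\operatorname{Re}Z=\Sigma^{-1/2}. \tag{2}
$$

*Proof.* (i) For real $u,v$ the constraints give $(u\cdot v)^2\le(u^T\Sigma u)(v^TFv)$. Taking $v=F^{-1}u$ shows that $\Sigma\ge F^{-1}$. The family $y=2F^{-1}b$ is feasible with $\Sigma=2F^{-1}$, and with $\Sigma=F^{-1}$ when $Q$ is real. The scaling is immediate.

For continuity, let $b,b'$ be the columns of $Q^{1/2},Q'^{1/2}$. If $(y,\Sigma)$ is optimal for $Q$ and $A=(2\operatorname{Re}\langle y_a,b'_c\rangle)$, then $(A^{-1}y,A^{-1}\Sigma A^{-T})$ is feasible for $Q'$. Minimisers are locally bounded, so $A$ is close to the identity when $Q'$ is close to $Q$. The same argument applies with $Q,Q'$ exchanged.

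(ii) Append to an optimal $y$ components in $\mathbb C^m$ with Gram matrix $\Sigma-\operatorname{Gram}(y)$, so that now $\operatorname{Gram}(y)=\Sigma$. Let $b^\perp$ be the part of $b$ orthogonal to the complex span of $y$.

The family $y+t(\Sigma W)^{-1}b^\perp$ has Gram matrix $\Sigma+O(t^2)$. Multiplying it by a matrix $\mathbf 1+O(t^2)$ gives a family $y(t)$ with Gram matrix exactly $\Sigma$, and

$$
A_t:=\big(2\operatorname{Re}\langle y_a(t),b_c\rangle\big)=\mathbf 1+2t(\Sigma W)^{-1}\operatorname{Re}\operatorname{Gram}(b^\perp)+O(t^2).
$$

The feasible pair $(A_t^{-1}y(t),A_t^{-1}\Sigma A_t^{-T})$ has cost $\operatorname{Tr}W\Sigma-4t\sum_c\|b_c^\perp\|^2+O(t^2)$. Optimality forces $b^\perp=0$. Take $Y=\Sigma^{-1/2}y$. ∎

## 3 Discrete quantum Markov chains and the output Holevo bound

Let $\mathcal H=\mathbb C^d$ be the system and $\mathcal U=\mathbb C^k$ a noise unit. The input units are in a fixed pure state, so one interaction is an isometry $V_\theta:\mathcal H\to\mathcal H\otimes\mathcal U$. It depends smoothly on $\theta$ in an open set $\Theta\subset\mathbb R^m$. We omit $\theta$ and identity factors where no confusion can arise.

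Write $V_n=V^{(n)}\cdots V^{(1)}$ for $n$ interactions. Starting from a unit vector $\phi$, the system and output are in the state $\Psi_n=V_n\phi$.

We assume that the transition operator $T(O)=V^*(O\otimes\mathbf 1)V$ is *primitive* for every $\theta$. Thus there is a stationary state $\rho>0$, and $T^j(O)\to\operatorname{Tr}(\rho O)\mathbf 1$ exponentially fast, locally uniformly in $\theta$.

We use the tangent space of [3, 4],

$$
\mathcal T=\{B:\mathcal H\to\mathcal H\otimes\mathcal U\ :\ V^*B=0\},\qquad \langle B,B'\rangle=\operatorname{Tr}(\rho B^*B').
$$

Write $V^*\partial_aV=iH_a$, and set $\alpha_a=\operatorname{Tr}\rho H_a$ and $\Lambda_a=-\sum_{j\ge0}T^j(H_a-\alpha_a)$. Then

$$
\partial_aV=B_a+i\Lambda_aV-iV\Lambda_a+i\alpha_aV\qquad\text{with }B_a\in\mathcal T. \tag{3}
$$

Put $Q(\theta)=\operatorname{Gram}(B)$. The QFI rate is $F(\theta)=4\operatorname{Re}Q(\theta)$, which we assume is positive definite. The *Holevo bound* of the chain is

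$$
C_H(\theta)=h(Q(\theta)).
$$

We fix a minimiser $\Sigma(\theta)$ for each $\theta$.

For $Y\in\mathcal T$, let $V_n[Y]$ be the sum of the $n$ products obtained from $V_n$ by replacing one factor $V$ with $Y$. Define

$$
\phi_a=-i(\Lambda_a-\langle\phi,\Lambda_a\phi\rangle)\phi,\qquad \chi_a=V_n[B_a]\phi+V_n\phi_a .
$$

The terms of (3) containing $\Lambda_a$ telescope, and so

$$
\partial_a\Psi_n=\chi_a+i\big(\Lambda_a+n\alpha_a-\langle\phi,\Lambda_a\phi\rangle\big)\Psi_n.
$$

The last term is invisible in the output. For every selfadjoint output operator $M$,

$$
\partial_a\langle\Psi_n,M\Psi_n\rangle=2\operatorname{Re}\langle\Psi_n,M\chi_a\rangle. \tag{4}
$$

Since $V^*Y=0$ on $\mathcal T$, insertions at different times are orthogonal to each other and to the range of $V_n$. Mixing then gives

$$
V_n^*V_n[Y]=0,\qquad\langle\Psi_n,\chi_a\rangle=0,\qquad\operatorname{Gram}(\chi)=nQ+O(1). \tag{5}
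$$

It also gives $\langle\chi_a,\Lambda_c\Psi_n\rangle=O(1)$, because $B_a^*T^j(\Lambda_c)V$ decays exponentially in $j$. Hence the QFI matrix of system and output together is $nF+O(1)$.

For an output measurement, let $I_n(\theta)$ be its Fisher information matrix. For an estimator, let

$$
\mathcal R_n(\theta)=\mathbb E_\theta\,(\hat\theta_n-\theta)^TW(\hat\theta_n-\theta).
$$

The standard arguments of [12, 16] show that $C_H$ is the correct benchmark.

**Proposition 3.1.** *For any sequence of output measurements and estimators, and any neighbourhood $\mathcal N$ of $\theta_0$,*

$$
\liminf_n\, n\operatorname{Tr}WI_n(\theta_0)^{-1}\ge C_H(\theta_0),\qquad \liminf_n\, n\sup_{\theta\in\mathcal N}\mathcal R_n(\theta)\ge C_H(\theta_0).
$$

*Proof.* Let $\{M_\omega\}$ be the measurement. For an $\mathbb R^m$-valued function $t(\omega)$, the vectors $y_a=\sum_\omega t_a(\omega)M_\omega\Psi_n$ satisfy $\operatorname{Gram}(y)\le\mathbb E\,tt^T$.

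Take $t=I_n^{-1}\nabla\log p$; if $I_n$ is singular, the cost is infinite by convention. By (4), $(y,I_n^{-1})$ is feasible in (1) for the vectors $\chi$. The first claim follows from (5) and Lemma 2.1.

For the second, let $g^2$ be a probability density, with $g$ smooth and compactly supported in $\mathcal N$. In the space of square integrable vector-valued functions of $\theta$, take $t=g(\theta)(\hat\theta_n-\theta)$ and $b_a=g\chi_a+(\partial_ag)\Psi_n$. Integration by parts gives $2\operatorname{Re}\langle y_a,b_c\rangle=\delta_{ac}$. Therefore

$$
\int g^2\mathcal R_n\ge h\Big(n\int g^2Q+O(1)\Big).
$$

Let $n\to\infty$, and then shrink the support of $g$ to $\theta_0$. ∎

## 4 Output post-processing using a finite memory

A *receiver with memory dimension $r$* holds a quantum system $\mathcal M=\mathbb C^r$, initially in a fixed state $|0\rangle$. When a unit arrives, it applies an instrument with Kraus operators

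$$
J_j:\mathcal M\otimes\mathcal U\to\mathcal M,\qquad\sum_jJ_j^*J_j=\mathbf 1,
$$

and records the outcome $j$. The instrument may depend on all earlier outcomes, and the memory may be measured at the end. The receiver never acts on the system.

Only the quantum memory kept between steps is counted. Mixed memory states and instruments with several Kraus operators per outcome are obtained by discarding part of the record, so they give no advantage. In this language, the absorber of [5] is a memory of dimension $d$.

Our first tool is the rank reduction argument of Barvinok and Pataki [17, 18].

**Lemma 4.1.** *Let $E\ge0$ be a matrix, and let $g_1,\dots,g_s$ be real linear functionals on selfadjoint matrices, with $s+1<(r+1)^2$. Then $E$ is a finite convex combination $\sum_jp_jE_j$, with $p_j>0$, of matrices $E_j\ge0$ of rank at most $r$ such that $g_i(E_j)=g_i(E)$ for all $i,j$.*

*Proof.* The positive matrices having the same trace and the same values of $g_i$ as $E$ form a compact convex set. Suppose a member $E'$ has rank at least $r+1$. By counting dimensions, some nonzero selfadjoint $\Delta$ supported on its range is annihilated by all $s+1$ functionals. Then $E'\pm\epsilon\Delta$ lie in the set for small $\epsilon$, so $E'$ is not extreme. Now write $E$ as a convex combination of extreme points. ∎

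The second tool rests on an observation about multilinear maps.

**Lemma 4.2.** *Let $f$ be a multilinear map between finite-dimensional complex spaces. Suppose that every linear map obtained by fixing all arguments but one has rank at most one. Then the values of $f$ span a space of dimension at most one.*

*Proof.* Assume $f\neq0$. Pass from one tuple $e$ to another tuple $e'$ by changing one argument at a time. Each intermediate value of $f$ is a nonzero polynomial in $(e,e')$, so for a dense set of pairs none of these values vanishes. Consecutive values are proportional, and hence so are $f(e)$ and $f(e')$. By continuity, these two vectors are linearly dependent for all pairs. ∎

Call a bra $e$ on $\mathcal U$ a *letter*, and put $K(e)=(\mathbf 1\otimes e)V$. For a word $w=(e_1,\dots,e_j)$, put $K_w=K(e_j)\cdots K(e_1)$.

**Lemma 4.3 (reset word).** *For every primitive chain there is a word $w$ for which $K_w$ has rank one.*

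*Proof.* Let $P$ be a nonzero product $K_w$ of least rank. For a primitive channel, the Kraus products of some fixed length $j$ span all $d\times d$ matrices [19, Proposition 3]. Consider the multilinear map

$$
f(e_1,\dots,e_j)=PK(e_j)\cdots K(e_1)P.
$$

Its values span a space of dimension $(\operatorname{rank}P)^2$. By minimality, each nonzero value is an isomorphism from $\mathcal H/\ker P$ onto the range of $P$.

Let $A,A'$ be nonzero values whose arguments differ in only one position. Then $A-zA'$ is again a value of $f$, and it fails to be an isomorphism for some $z\in\mathbb C$. For that $z$ it must vanish. Lemma 4.2 therefore applies and gives $\operatorname{rank}P=1$. ∎

The least-rank device is familiar from proofs of Burnside's theorem. The lemma is a finite-time counterpart of the purification of quantum trajectories [20, 21]; products of the operators $K(e)$ are also studied in [22].

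Normalise the letters of a reset word, and write its product as $|\nu\rangle\langle\eta|$ with $\|\eta\|=1$ and $\nu\ne0$. By mixing there are $\ell_0\ge1$ and $\lambda>0$ such that

$$
\sum_{w}K_w^*|\eta\rangle\langle\eta|K_w=T^{\ell_0}(|\eta\rangle\langle\eta|)\ge\lambda\mathbf 1, \tag{6}
$$

where $w$ runs over words of length $\ell_0$ in an orthonormal basis of letters. The *cycle length* $\ell$ is $\ell_0$ plus the length of the reset word.

## 5 Adaptive measurement algorithm

Fix a reference value $\theta_0$, at which all operators in this section are evaluated. The initial vector $\phi$ is known for now; Theorem 6.2 removes this assumption.

*Tangent vectors.* Add $m$ unoccupied levels to $\mathcal U$, and identify $v\in\mathbb C^m$ with the operator $\mathbf 1\otimes|v\rangle$ into these levels. Lemma 2.1 then provides operators $Y_a:\mathcal H\to\mathcal H\otimes\mathcal U$ with

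$$
V^*Y_a=0,\qquad \operatorname{Tr}(\rho Y_a^*Y_c)=\delta_{ac},\qquad B_c=\sum_aY_aZ_{ac},\qquad2\operatorname{Re}Z=\Sigma^{-1/2}. \tag{7}
$$

The added levels serve only in the calculation. The receiver applies the restrictions of the Kraus operators below to the physical levels. Define

$$
\Gamma_{ac}=\sum_{j\ge0}T^j(Y_a^*Y_c-\delta_{ac}),\qquad\text{so that}\qquad Y_a^*Y_c+T(\Gamma_{ac})=\Gamma_{ac}+\delta_{ac}. \tag{8}
$$

Set $\Gamma_{ac}=0$ if $a=0$ or $c=0$. The selfadjoint block matrix $\Gamma$ plays, for inner products of tangent vectors, the role that the stationary compensator of [11] plays for the phase.

*The filter.* Let $q=m+1$ and $\mathcal M=\mathcal M_1\oplus\mathcal M_2$, with $\mathcal M_i=\mathbb C^q$. The filter is a list $X=(x_0,\dots,x_m)$ of vectors in $\mathcal M\otimes\mathcal H$, stored classically. The vector $x_0$ is the conditional state of memory and system at $\theta_0$.

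For a selfadjoint operator $E$ on the receiver's side, define the selfadjoint $q\times q$ matrix

$$
G_X(E)_{ac}=\langle x_a,Ex_c\rangle+\langle x_0,(E\otimes\Gamma_{ac})x_0\rangle .
$$

If $J$ acts on the receiver's side, then $G_{JX}(\mathbf 1)=G_X(J^*J)$. We say that $X$ has *level* $t$ if $G_X(\mathbf 1)=1\oplus t\mathbf 1_m$.

One interaction maps $X$ to

$$
\mathcal VX=(Vx_0,\ Vx_1+Y_1x_0,\ \dots,\ Vx_m+Y_mx_0).
$$

By (7) and (8), this raises the level by exactly one. The algorithm uses a constant $\tau\ge2\|\Gamma\|$, which is fixed in Lemma 5.1.

**Initialisation step.** Choose $u_1,\dots,u_m\in\mathcal M$ orthogonal to $|0\rangle$, with $\langle u_a,u_c\rangle=\tau\delta_{ac}-\langle\phi,\Gamma_{ac}\phi\rangle$. Set

$$
x_0=|0\rangle\otimes\phi,\qquad x_a=u_a\otimes\phi,\qquad S=0\in\mathbb R^m .
$$

The filter has level $\tau$.

**Iterative step.** This step takes as input a contraction $N:\mathcal M\otimes\mathcal U\to\mathcal M_1$. Apply Lemma 4.1 to $\mathbf 1-N^*N$, with $r=q$ and with the $q^2$ real coordinates of $G_{\mathcal VX}(\cdot)$ as functionals. This gives

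$$
\mathbf 1-N^*N=\sum_jp_jR_j^*R_j,\qquad R_j:\mathcal M\otimes\mathcal U\to\mathcal M_2 .
$$

Apply the instrument $J_j=\sqrt{p_j}\,(N+R_j)$. On outcome $j$, update

$$
X\leftarrow(N+R_j)\mathcal VX .
$$

The operators $N$ and $R_j$ have orthogonal ranges, so $\sum_jJ_j^*J_j=\mathbf 1$. Moreover $G_{\mathcal VX}(N^*N+R_j^*R_j)=G_{\mathcal VX}(\mathbf 1)$. Hence outcome $j$ has probability $p_j$, and the level rises by one for every outcome.

A cycle consists of $\ell$ iterative steps and a readout. The readout has $2m$ outcomes, labelled by the set $\mathcal S$ of vectors in $\mathbb R^m$ with one entry equal to $\pm\sqrt{m\ell}$ and all others zero. The uniform distribution on $\mathcal S$ has mean zero and covariance $\ell\mathbf 1_m$. The following lemma, proved in Appendix A, specifies the contractions and the readout.

**Lemma 5.1.** *There is a constant $\tau$ with the following property. For every filter $X$ of level $\tau$ there are contractions $N_1,\dots,N_\ell$ such that, whatever the outcomes of the corresponding steps, the resulting filter $X^+$ admits selfadjoint operators $O_s$ on $\mathcal M$, $s\in\mathcal S$, with*

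$$
\|O_s\|\le1,\qquad\sum_sO_s=0,\qquad G_{X^+}(O_s)=\Delta_s:=\begin{pmatrix}0&s^T\\ s&ss^T-\ell\mathbf 1_m\end{pmatrix}. \tag{9}
$$

*Every point of $\Theta$ has a neighbourhood on which the same $\ell$ and $\tau$ work for all $\theta_0$.*

**Readout step.** After the $\ell$-th step, measure the memory with Kraus operators $[(\mathbf 1+O_s)/2m]^{1/2}$. On outcome $s$, update in turn

$$
X\leftarrow(\mathbf 1+O_s)^{1/2}X^+,\qquad x_a\leftarrow x_a-s_ax_0\quad(a\ge1),\qquad S\leftarrow S+s .
$$

Since $X^+$ has level $\tau+\ell$, the first update gives

$$
G_X(\mathbf 1)=\begin{pmatrix}1&s^T\\ s&\tau\mathbf 1_m+ss^T\end{pmatrix}.
$$

The second update restores level $\tau$, and the next cycle can begin. The top left entry shows that each $s$ has conditional probability $1/2m$. *At $\theta_0$ the successive readouts are therefore independent and uniform on $\mathcal S$.*

The algorithm does not need to know $n$. It computes only on the space of the memory, the system and one enlarged unit.

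## 6 Fisher information and estimation error

### 6.1 Achievability of the Holevo bound with output measurements

**Theorem 6.1.** *For every primitive chain as in Section 3 and every $\theta_0$, the receiver of Section 5 has memory dimension $2m+2$ and satisfies*

$$
I_n(\theta_0)\ge(n-c)\,\Sigma(\theta_0)^{-1},\qquad\text{hence}\qquad \operatorname{Tr}WI_n(\theta_0)^{-1}\le\frac{C_H(\theta_0)}{n-c},
$$

*for all $n>c$, where $c$ does not depend on $n$. If $Q(\theta_0)$ is real, then $I_n(\theta_0)$ differs from the system-output QFI matrix by a bounded amount.*

*Proof.* Let $n'=\ell\lfloor n/\ell\rfloor$. Independence of the readouts gives $\mathbb E S=0$ and $\mathbb E SS^T=n'\mathbf 1_m$ at $\theta_0$. It remains to differentiate the mean of $S$.

Let $J_\omega$ be the total Kraus operator of a record $\omega$, and $p(\omega)$ its probability. Put

$$
\xi_0=|0\rangle\otimes\Psi_n,\qquad \xi_a=|0\rangle\otimes V_n[Y_a]\phi+u_a\otimes\Psi_n .
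$$

Induction over the updates shows that the final filter satisfies

$$
J_\omega\xi_0=\sqrt{p(\omega)}\,x_0,\qquad J_\omega\xi_a=\sqrt{p(\omega)}\,(x_a+S_ax_0). \tag{10}
$$

Its level is at most $\tau+\ell$, so $x_a\perp x_0$ and $\|x_a\|^2\le\tau+\ell+\|\Gamma\|$ for $a\geq1$.

By (7), $|0\rangle\otimes\chi_c=\sum_b\xi_bZ_{bc}+V_n\zeta_c$, where $\zeta_c=|0\rangle\otimes\phi_c-\sum_bZ_{bc}\,u_b\otimes\phi$ does not depend on $n$. Equations (4) and (10) give

$$
\partial_c\mathbb E S_a=2\operatorname{Re}\sum_b\mathbb E(S_aS_b)Z_{bc}+2\operatorname{Re}\sum_\omega\langle S_aJ_\omega\xi_0,J_\omega V_n\zeta_c\rangle .
$$

The first term equals $n'(\Sigma^{-1/2})_{ac}$. By (10), the last sum equals

$$
\langle\xi_a,V_n\zeta_c\rangle-\sum_\omega\sqrt{p(\omega)}\,\langle x_a,J_\omega V_n\zeta_c\rangle .
$$

Here the first term is $\langle u_a\otimes\phi,\zeta_c\rangle$, by (5). The second has modulus at most $\max_\omega\|x_a\|\,\|\zeta_c\|$, by Cauchy–Schwarz. Both are bounded.

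Thus the statistic $\hat S=\Sigma^{1/2}S$ satisfies, at $\theta_0$,

$$
\mathbb E\hat S=0,\qquad\mathbb E\hat S\hat S^T=n\Sigma+O(1),\qquad A:=\nabla\mathbb E\hat S=n\mathbf 1_m+O(1),\qquad|\hat S|\le Cn. \tag{11}
$$

The classical Cramér–Rao inequality yields $I_n\ge A^T(n'\Sigma)^{-1}A=n\Sigma^{-1}+O(1)$ for $n\geq\ell$. If $Q$ is real, then $\Sigma^{-1}=F$, and the last claim follows from Section 3. ∎

By Lemmas 2.1 and 5.1, the constants in (11) can be taken uniform in $\phi$ and in $\theta_0$ ranging over a compact set.

### 6.2 An asymptotically optimal estimator

Optimal Fisher information at a reference value does not by itself give an optimal estimator, because the reference value must be estimated. This difficulty is emphasised in [9]. We use the two-stage method of [23], and restart the filter periodically to limit the effect of the mismatch.

The first $\lfloor n^{9/10}\rfloor$ units are measured individually, giving a rough estimate $\tilde\theta$. The remaining units are divided into $N_B$ blocks. In each block, $O(\log n)$ units are measured to bring the system close to a known pure state. The filter for $\tilde\theta$ is then run on $L=\lfloor n^{1/8}\rfloor$ units. With $\hat S_i$ the statistic of block $i$, set

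$$
\hat\theta_n=\tilde\theta+\frac1{N_BL}\sum_{i=1}^{N_B}\hat S_i . \tag{12}
$$

**Theorem 6.2.** *Let $\Theta_0\subset\Theta$ be compact, and suppose that distinct points of $\Theta_0$ have distinct stationary output states. The above procedure uses memory dimension $2m+2$, and*

$$
n\mathcal R_n(\theta)\longrightarrow C_H(\theta)
$$

*uniformly in $\theta\in\Theta_0$ and in the initial state of the system, which may be mixed and unknown. Moreover, $\sqrt n\,\Sigma(\tilde\theta)^{-1/2}(\hat\theta_n-\theta)$ converges in distribution to $N(0,\mathbf 1_m)$.*

Appendix B gives the details of the procedure and the proof. By Proposition 3.1, no collective measurement has a smaller local minimax risk.

### 6.3 One parameter: a qubit in place of the absorber

For one parameter fewer inner products have to be preserved, and each memory sector can be one-dimensional.

**Theorem 6.3.** *Let $m=1$. For every primitive chain, reference value $\theta_0$ and initial vector $\phi$, there is a receiver with memory dimension two, whose instruments do not depend on $n$, such that $I_n(\theta_0)\ge nF(\theta_0)-c$ for all $n$ and some constant $c$.*

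The proof is in Appendix C. This is the conclusion of [5, Proposition 6.1], with memory dimension $2$ in place of $d$. Unlike the guarantee in [11], it involves no measurement of the system.

### 6.4 A lower bound on the memory

**Theorem 6.4.** *Let $r\ge1$, $m\ge6r+2$ and $W=\mathbf 1_m$. There are an $\epsilon>0$ and an identifiable primitive chain, defined for $|\theta|<1$ and with $Q(\theta)$ real, with the following property. For every sequence of receivers with memory dimension $r$, all estimators, and every neighbourhood $\mathcal N$ of $0$,*

$$
\liminf_n\, n\operatorname{Tr}I_n(0)^{-1}\ge(1+\epsilon)C_H(0),\qquad\liminf_n\, n\sup_{\theta\in\mathcal N}\mathcal R_n(\theta)\ge(1+\epsilon)C_H(0).
$$

The proof is in Appendix D. The chain emits entangled pairs, one half at a time. Its parameters are compatible, since $Q$ is real. However, compressing the first half of a pair into a small memory creates imaginary inner products between the conditional tangent vectors. We show that these accumulate linearly in time, and that this forces a linear loss of information.

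Let $r_*(m)$ be the least memory dimension with which the Holevo bound can be attained asymptotically for all primitive chains with $m$ parameters. In the sense of either Theorem 6.1 or Theorem 6.2, we obtain

$$
\frac{m-1}{6}\le r_*(m)\le 2m+2 .
$$

## 7 Conclusions and Outlook

We have shown that the worst-case quantum memory needed for optimal estimation of a primitive quantum Markov chain is set by the number of unknown parameters, and equals $\log_2m+O(1)$ qubits. The filter works on the output alone, loses a bounded amount of information at the reference value, and leads to an explicit efficient estimator. This answers the multi-parameter question of [5].

Several questions remain. The bounds on $r_*(m)$ differ asymptotically by a factor of twelve. Theorem 6.3 concerns Fisher information; for $m=1$ our estimator uses two qubits. We do not know whether a receiver with no quantum memory and no access to the system is optimal for every one-parameter primitive chain.

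Our instruments are general joint operations on the memory and one unit. The constants $\ell$, $\tau$ and $c$ depend on the model and may be large, and practical use would require better control of them. Finally, the arguments rely on the purity of the joint state, so they do not cover mixed inputs or unobserved channels.

## Appendix A: Proof of Lemma 5.1

Fix $\theta_*\in\Theta$. The reset word, $\nu,\eta,\lambda,\ell_0,\ell$ and the products $K_w$ refer to $\theta_*$, while the filter is designed for a nearby $\theta_0$. Near $\theta_*$ the state $\rho$ is bounded below, so $\|Y_a\|$ and $\|\Gamma\|$ are bounded. All implied constants below are independent of $X$, $\tau$, $\theta_0$ and the outcomes.

Regard $X$ as the map $\mathbb C^q\to\mathcal M\otimes\mathcal H$ with columns $x_a$. Put $D=1\oplus\tau^{-1/2}\mathbf 1_m$ and $\hat X=XD$. Since $\tau\ge2\|\Gamma\|$, we have $\frac12\le\hat X^*\hat X\le\frac32$.

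For each basis vector $|i\rangle$ of $\mathcal M$ and each word $w$ in (6), form the row vector

$$
f_{i,w}=(\langle i|\otimes\langle\eta|K_w)\hat X .
$$

These $2qk^{\ell_0}$ rows have bounded norm, and $\sum f_{i,w}^*f_{i,w}\ge\lambda/2$ by (6). By the Cauchy–Binet formula, some $q$ of them, indexed by $(i_c,w_c)$ for $c=0,\dots,m$, form a matrix $\Phi$ with

$$
|\det\Phi|^2\ge(\lambda/2)^q\binom{2qk^{\ell_0}}{q}^{-1}.
$$

Hence $\|\Phi\|$ and $\|\Phi^{-1}\|$ are bounded.

Let $e_{c,1},\dots,e_{c,\ell}$ be the word $w_c$ followed by the reset word, with each letter extended by zero to the added levels. With $\{|c\rangle\}$ an orthonormal basis of $\mathcal M_1$, define the contractions

$$
N_1=q^{-1/2}\sum_c|c\rangle\langle i_c|\otimes e_{c,1},\qquad N_t=\sum_c|c\rangle\langle c|\otimes e_{c,t}\quad(2\le t\le\ell).
$$

For $t\ge2$, $N_t$ vanishes on $\mathcal M_2\otimes\mathcal U$. If $P_1$ is the projection onto $\mathcal M_1$, it follows that $P_1X^+=N_\ell\mathcal V\cdots N_1\mathcal VX$ for all outcomes.

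The terms of this expression containing some $Y_a$ have bounded norm, and occur only in the columns $a\ge1$. Therefore

$$
P_1X^+D=q^{-1/2}\,\Phi\otimes|\nu\rangle+O\big(\tau^{-1/2}+|\theta_0-\theta_*|\big).
$$

For selfadjoint $E$ supported on $\mathcal M_1$, this gives

$$
D\,G_{X^+}(E)\,D=q^{-1}\|\nu\|^2\,\Phi^*E\Phi+O\big(\tau^{-1/2}+|\theta_0-\theta_*|\big)\|E\|,
$$

where the contribution of $\Gamma$ is of order $\|E\|/\tau$ and is included in the error.

For $\theta_0$ close to $\theta_*$ and $\tau$ large, the left side thus defines a linear bijection of the selfadjoint $q\times q$ matrices with bounded inverse. Let $O_s$ be the preimage of $D\Delta_sD$. Then $\sum_sO_s=0$, because $\sum_s\Delta_s=0$. Also $\|D\Delta_sD\|=O(\tau^{-1/2})$, so $\|O_s\|\le1$ once $\tau$ is large enough. ∎

## Appendix B: Proof of Theorem 6.2

Constants are uniform over $\Theta_0$ and over initial states. Each local construction is made on a finite cover of $\Theta_0$.

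**Preparing a known state.** We use the exterior power method of [21]. Fix $\theta_*$, and a rank-one POVM on a unit whose bras include nonzero multiples of the letters of a reset word for $\theta_*$. For outcome words $w$ of this POVM, let $s_1(w)\ge s_2(w)$ be the two largest singular values of $K_w$, with $s_2=0$ if $d=1$. The function

$$
f(b)=\sum_{|w|=b}s_1(w)s_2(w)=\sum_{|w|=b}\|\wedge^2K_w\|
$$

satisfies $f(b+b')\le f(b)f(b')$.

At $\theta_*$, words containing the reset word contribute zero. Since $s_1s_2\le\frac12\operatorname{Tr}K_w^*K_w$, the value $f(b)$ is at most $d/2$ times the probability, starting from $\mathbf 1/d$, that the reset word has not occurred. By (6), each successive group of $\ell$ outcomes ends in the reset word with conditional probability bounded below. Thus $f(b)\to0$.

Choose $b_0$ with $f(b_0)<1/2$. This inequality persists near $\theta_*$. For every reference value $\vartheta\in\Theta_0$ we can therefore choose $b=O(\log L)$ such that

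$$
\sum_{|w|=b}s_2(w)^2\le L^{-10}.
$$

Let $\phi_w$ be a leading left singular vector of $K_w$ at $\vartheta$. For any initial state $\sigma$, put $p_w=\operatorname{Tr}K_w\sigma K_w^*$. The weight of $K_w\sigma K_w^*$ orthogonal to $\phi_w$ is at most $s_2(w)^2$. The fidelity bound on the trace distance and Cauchy–Schwarz give

$$
\sum_w\big\|K_w\sigma K_w^*-p_w|\phi_w\rangle\langle\phi_w|\big\|_1\le2L^{-5}. \tag{13}
$$

**One block.** A block consists of resetting the memory, measuring $b$ units as above, and running the filter for $(\vartheta,\phi_w)$ on $L$ units. Let $\mathbb E_{\theta,\sigma}$ denote expectation when the true parameter is $\theta$ and the block starts in the system state $\sigma$.

We have $|\hat S|\le CL$. Since $V_\theta$ is an isometry, the first and second $\theta$-derivatives of the outcome distribution have $\ell^1$-norms $O(L)$ and $O(L^2)$. Equations (11) and (13) imply

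$$
\mathbb E_{\vartheta,\sigma}\hat S=O(L^{-4}),\qquad\mathbb E_{\vartheta,\sigma}\hat S\hat S^T=L\Sigma(\vartheta)+O(1). \tag{14}
$$

Now differentiate the mean at $\theta=\vartheta$, keeping $\sigma$ fixed. Derivatives falling on the last $L$ interactions contribute $L\mathbf 1_m+O(1)$, again by (11) and (13). After purifying $\sigma$, derivatives falling on the first $b$ interactions give a vector of norm $O(b)$. By Cauchy–Schwarz and (14), they contribute $O(b\sqrt L)$. Hence

$$
\nabla_\theta\,\mathbb E_{\theta,\sigma}\hat S\,\big|_{\vartheta}=L\mathbf 1_m+O(\sqrt L\log L). \tag{15}
$$

With $\delta=|\theta-\vartheta|$, Taylor's theorem gives

$$
\big|\mathbb E_{\theta,\sigma}\hat S-L(\theta-\vartheta)\big|\le C\big(L^{-4}+\delta\sqrt L\log L+\delta^2L^3\big), \tag{16}
$$

$$
\big\|\operatorname{Cov}_{\theta,\sigma}\hat S-L\Sigma(\vartheta)\big\|\le C(1+\delta L^3). \tag{17}
$$

For small $\delta$, the segment from $\vartheta$ to $\theta$ lies in a fixed compact subset of $\Theta$. For $\delta$ bounded below, both inequalities follow from $|\hat S|\le CL$.

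**The rough estimate.** Let $\mu_j(\theta)$ be the stationary state of $j$ output units. Fix $\vartheta\in\Theta_0$ and a unit vector $v\in\mathbb R^m$. The mean $\mathbb E_{\theta,\rho_\theta}\hat S$ is a linear function of $\mu_{L+b}(\theta)$. By (15), its derivative along $v$ at $\vartheta$ is $Lv+O(\sqrt L\log L)$, since the variation of $\rho_\theta$ contributes only $O(L^{-4})$ by (14). Thus $v\cdot\nabla\mu_j(\vartheta)\ne0$ for large $j$.

Each $\mu_j$ is a marginal of $\mu_{j+1}$, so by compactness one $j$ works for all $(\vartheta,v)$. This gives

$$
\|\mu_j(\theta)-\mu_j(\theta')\|\ge c|\theta-\theta'| \tag{18}
$$

for all sufficiently close $\theta,\theta'\in\Theta_0$. The remaining pairs lie in a compact set disjoint from the diagonal. By identifiability, (18) holds for these too after increasing $j$ and decreasing $c$.

Measure each of the first $\tilde n=\lfloor n^{9/10}\rfloor$ units with a fixed informationally complete POVM, and divide the outcomes into groups of length $j$. Consider a group outcome with effect $E$ and stationary probability $p$, and put $O=\sum_{i\ge0}T^{ij}(V_j^*EV_j-p)$. Let $1_i$ indicate that group $i$ has this outcome, and let $\sigma_i$ be the conditional system state after that group. Then

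$$
1_i-p+\operatorname{Tr}\sigma_iO-\operatorname{Tr}\sigma_{i-1}O
$$

are bounded martingale differences. By Azuma's inequality, the errors in the empirical frequencies have fourth moments $O(\tilde n^{-2})$.

Linear inversion gives an estimate of $\mu_j(\theta)$ with the same accuracy. Let $\tilde\theta$ be the point of a finite $1/n$-net of $\Theta_0$ whose $\mu_j$ is closest to this estimate. By (18),

$$
\mathbb E|\tilde\theta-\theta|^4=O(n^{-9/5}). \tag{19}
$$

**The final estimate.** Take $\vartheta=\tilde\theta$ and $N_B=\lfloor(n-\tilde n)/(L+b)\rfloor$, so that $N_BL/n\to1$. Given the past, each block starts in some system state, so (16) and (17) hold conditionally. Write $\hat\theta_n-\theta=M_n+\beta_n$, where

$$
M_n=\frac1{N_BL}\sum_i\big(\hat S_i-\mathbb E[\hat S_i\mid\text{past}]\big).
$$

By (16), $|\beta_n|\le C(L^{-5}+\delta L^{-1/2}\log L+\delta^2L^2)$. With (19), this gives

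$$
n\,\mathbb E|\beta_n|^2=O\big(n^{-1/4}+n^{-1/40}\log^2n+n^{-3/10}\big)\to0 .
$$

By (17) and orthogonality of martingale increments,

$$
n\,\mathbb E[M_n^TWM_n\mid\tilde\theta]=\frac n{N_BL}\Big(C_H(\tilde\theta)+O(L^{-1}+\delta L^2)\Big).
$$

Here $L^2\,\mathbb E\delta=O(n^{-1/5})$, and $C_H$ is uniformly continuous on $\Theta_0$. This proves uniform convergence of the risk.

Finally, the martingale $\sqrt n\,\Sigma(\tilde\theta)^{-1/2}M_n$ has increments bounded by $CL/\sqrt n\to0$. By (17), the sum of their conditional covariances tends to $\mathbf 1_m$ in probability. These two conditions imply convergence to $N(0,\mathbf 1_m)$ by the martingale central limit theorem [24]. ∎

## Appendix C: Proof of Theorem 6.3

Let $\mathcal M_1$ and $\mathcal M_2$ be one-dimensional, and let $P_1=|1\rangle\langle1|$ project onto $\mathcal M_1$. The filter is a pair $(x_0,x_1)$, initially $(|0\rangle\otimes\phi,\ |0\rangle\otimes\phi_1)$. It is propagated by $\mathcal V$ with $B=B_1$ in place of $Y_1$, and no levels are added to the unit.

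In the iterative step, apply Lemma 4.1 with $r=1$ and the two functionals $\langle x_0,Ex_0\rangle$ and $\operatorname{Im}\langle x_0,Ex_1\rangle$ of the propagated vectors. Then $x_0$ remains a unit vector and $z=\langle x_0,x_1\rangle$ remains real. Each step increases the conditional mean of $\|x_1\|^2$ by at most $\|B\|^2$.

At the end of every cycle, subtract $zx_0$ from $x_1$ and add $z$ to $S$. Each cycle thus starts with $x_1\perp x_0$. Let $\mathcal E$ be the value of $\|x_1\|^2$ at its start.

**Claim.** *There are $\gamma\in(0,1)$ and $\tau$ such that, whenever $\mathcal E\ge\tau$, the contractions can be chosen so that after $\ell$ steps the number $y=\langle x_0,P_1x_1\rangle$ is real and at least $\gamma\sqrt{\mathcal E}$.*

To prove this, fix an orthonormal pair $v_0,v_1\in\mathcal M\otimes\mathcal H$. For a bra $u$ on $\mathcal M$ and a word $w$ of length $\ell_0$, consider

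$$
f(u,w)=\big((u\otimes\langle\eta|K_w)v_0,\ (u\otimes\langle\eta|K_w)v_1\big)\in\mathbb C^2 .
$$

This is multilinear in $u$ and the letters, and its values span $\mathbb C^2$ by (6). By Lemma 4.2, it is onto as a function of some one argument, with the others fixed. Hence there are $\kappa>0$ and arguments of norm at most one, depending continuously on $\alpha\in[-\pi/4,\pi/4]$, such that $f=\kappa(1,e^{i\alpha})$.

Append the reset word to $w$ to obtain letters $e_1,\dots,e_\ell$. Use $N_1=|1\rangle u\otimes e_1$, and $N_t=P_1\otimes e_t$ for $t\ge2$. If the starting pair $(x_0,x_1/\sqrt{\mathcal E})$ is within $\epsilon$ of $(v_0,v_1)$, then

$$
y/\sqrt{\mathcal E}=\kappa^2\|\nu\|^2e^{i\alpha}+O(\epsilon+\mathcal E^{-1/2}).
$$

The left side is continuous in $\alpha$ and independent of the outcomes. For small $\epsilon$ and large $\mathcal E$, its imaginary part changes sign on the interval, while its real part is at least $\kappa^2\|\nu\|^2/2$. So a suitable $\alpha$ exists. Compactness of the set of orthonormal pairs makes the constants uniform, which proves the claim.

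If $\mathcal E<\tau$, use $N_t=0$ and make no readout. Otherwise use the contractions of the claim, and then measure the memory with Kraus operators $[\frac12(\mathbf 1\pm\frac12P_1)]^{1/2}$. Apply the same operator to both filter vectors, and divide them by the square root of the outcome probability. This preserves the mean of $\|x_1\|^2$.

With $o=\|P_1x_0\|^2\le1$, the outcome probabilities and the new overlaps are

$$
p_\pm=\tfrac12(1\pm o/2),\qquad z_\pm=\frac{z\pm y/2}{1\pm o/2}\in\mathbb R .
$$

Therefore

$$
\sum_\pm p_\pm z_\pm^2\ge\frac13\sum_\pm(z\pm y/2)^2\ge\frac{y^2}6.
$$

The subtraction at the end of the cycle lowers $\|x_1\|^2$ by the square of the current overlap. In both cases, the next value $\mathcal E'$ satisfies

$$
\mathbb E[\mathcal E'\mid\text{past}]\le(1-\gamma^2/6)\,\mathcal E+\gamma^2\tau/6+\ell\|B\|^2 .
$$

Consequently $\mathbb E\|x_1\|^2$ is bounded uniformly in time.

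As in (10), $J_\omega$ maps $|0\rangle\otimes\Psi_n$ to $\sqrt p\,x_0$, and $|0\rangle\otimes\chi_1$ to $\sqrt p\,(x_1+Sx_0)$. All records have positive probability, and by (4) the score is $2(S+z)$. Finally, (5) gives

$$
I_n=4\,\mathbb E(S+z)^2=4\|\chi_1\|^2-4\,\mathbb E\big(\|x_1\|^2-z^2\big)\ge nF-c .
$$

∎

## Appendix D: Proof of Theorem 6.4

**A space of matrices of large rank.** We first construct a real linear map $\mathcal L$ from selfadjoint operators on $\mathcal A_1=\mathbb C^{r+1}$ to real antisymmetric $m\times m$ matrices. Its kernel will be $\mathbb R\mathbf 1$, and each nonzero value will have rank at least $4r+2$. The construction is a version of the diagonal argument of [25].

Embed the traceless selfadjoint operators linearly into the real polynomials $g(u,v)$ of degree at most $r$ in each variable. Let $M(g)$ be the $(3r+1)\times(3r+1)$ coefficient matrix of $(1-uv)^{2r}g(u,v)$.

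For $g\ne0$, consider the outermost nonzero diagonal of $M(g)$ on one side. Its entries are the coefficients of a nonzero polynomial divisible by $(1-t)^{2r}$. By Descartes' rule of signs, at least $2r+1$ of them are nonzero. Their rows and columns form an invertible triangular submatrix, so $\operatorname{rank}M(g)\ge2r+1$.

Let $g$ correspond to the traceless part of $E$, and define

$$
\mathcal L(E)=\begin{pmatrix}0&M(g)\\-M(g)^T&0\end{pmatrix},
$$

padded with zeros to size $m\ge6r+2$. This map has the stated properties.

Now let $E\ge0$ be nonzero and of rank at most $r$, and let $\Pi$ be an orthogonal projection on $\mathbb R^m$ of corank at most $2r$. Then $E\notin\mathbb R\mathbf 1$. Compression by $\Pi$ lowers rank by at most $4r$, so $\Pi\mathcal L(E)\Pi\ne0$. By compactness there is $c_0>0$ such that, for all such $E$ and $\Pi$,

$$
\|\Pi\mathcal L(E)\Pi\|_1\ge c_0\operatorname{Tr}E. \tag{20}
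$$

**The chain.** Write $\mathcal L(E)_{ac}=\operatorname{Tr}(EL_{ac})$, with $L_{ac}=-L_{ca}$ selfadjoint. For small $\kappa>0$, the block matrix whose $(c,a)$ block is $\delta_{ac}\mathbf 1/(r+1)+i\kappa L_{ac}$ is positive. Factorising it gives vectors $z_a\in\mathcal B\otimes\mathcal A_1$, where $\mathcal B=\mathbb C^{m(r+1)}$, such that

$$
\langle z_a,Ez_c\rangle=\delta_{ac}\frac{\operatorname{Tr}E}{r+1}+i\kappa\,\mathcal L(E)_{ac}. \tag{21}
$$

In particular, the $z_a$ are orthonormal.

Let $\mathcal A=\mathcal A_1\oplus\mathcal A_2$ with $\mathcal A_2\cong\mathcal B$, and let $\psi\in\mathcal B\otimes\mathcal A_2$ be a maximally entangled unit vector. Put

$$
\psi_\theta=\sqrt{1-|\theta|^2}\,\psi+\sum_a\theta_az_a .
$$

Take $\mathcal H=\mathbb C|0\rangle\oplus\mathcal B$ and $\mathcal U=\mathbb C|\circ\rangle\oplus\mathcal A\oplus\mathcal B$, and define

$$
V_\theta|0\rangle=\frac{|0\rangle\otimes|\circ\rangle+\psi_\theta}{\sqrt2},\qquad V_\theta|b\rangle=|0\rangle\otimes|b\rangle\quad(b\in\mathcal B).
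$$

The initial vector is $|0\rangle$.

The transition operator has simple eigenvalues $1$ and $-1/2$, and all its other eigenvalues are zero. Its stationary state is $\frac23|0\rangle\langle0|+\frac13\operatorname{Tr}_{\mathcal A}|\psi_\theta\rangle\langle\psi_\theta|$, which has full rank. The chain is therefore primitive. It is identifiable, because the stationary state of two consecutive units contains a block proportional to $|\psi_\theta\rangle\langle\psi_\theta|$.

We have $\langle\psi_\theta,\partial_a\psi_\theta\rangle=0$, and $\operatorname{Gram}(\partial\psi_\theta)$ is real. Hence $V^*\partial_aV=0$, and $Q(\theta)=\frac13\operatorname{Gram}(\partial\psi_\theta)$ is real. At the origin, $F=\frac43\mathbf 1_m$ and $C_H=3m/4$.

The probability $\pi_t$ that the system is in $|0\rangle$ at time $t$ satisfies $\pi_{t+1}=1-\pi_t/2$. In particular, $\pi_t\ge1/2$ for all $t$.

**A quantity that must grow.** Fix a receiver with memory dimension $r$. For a $\theta$-dependent vector $v$, let $\Omega(v)=\operatorname{Im}\operatorname{Gram}(\partial v)$. After $t$ steps with record $\omega$, write the unnormalised vector of memory and system as

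$$
\alpha_\omega\otimes|0\rangle+\beta_\omega,\qquad\alpha_\omega\in\mathcal M,\quad\beta_\omega\in\mathcal M\otimes\mathcal B,
$$

and define

$$
\mathcal P_t=\sum_\omega\big(\|\Omega(\alpha_\omega)\|_1+\|\Omega(\beta_\omega)\|_1\big).
$$

Fix $\omega$ and drop it from the notation. If the next instrument is $\{J_j\}$, the new components are

$$
\alpha^j=J_j\big(\alpha\otimes|\circ\rangle/\sqrt2+\beta\big),\qquad\beta^j=J_j(\alpha\otimes\psi_\theta)/\sqrt2,
$$

where in the first formula the factor $\mathcal B$ has moved into the unit. Completeness of the instrument and the properties of $\psi_\theta$ give

$$
\sum_j\Omega(\alpha^j)=\tfrac12\Omega(\alpha)+\Omega(\beta),\qquad\sum_j\Omega(\beta^j)=\tfrac12\Omega(\alpha). \tag{22}
$$

The two terms in the first identity may cancel, so $\mathcal P_t$ need not be monotone. We therefore first bound the creation of imaginary parts in one step, and then accumulate it with a different potential.

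The real linear map $v\mapsto v\cdot\nabla\alpha$ takes values in $\mathbb C^r$. Let $\Pi$ project onto its kernel, so that $\Pi$ has corank at most $2r$. Let $E_j$ be the compression of $\langle\alpha|J_j^*J_j|\alpha\rangle$ to $\mathcal A$. It has rank at most $r$, and $\sum_jE_j=\|\alpha\|^2\mathbf 1_{\mathcal A}$. Let $E_j'$ be its further compression to $\mathcal A_1$. Since $\partial_a\psi_\theta=z_a+O(|\theta|)$, equation (21) gives

$$
\Pi\,\Omega(\beta^j)\,\Pi=\tfrac\kappa2\,\Pi\mathcal L(E_j')\Pi+O(|\theta|)\operatorname{Tr}E_j . \tag{23}
$$

To exclude the cancellation, we now modify the chain so that it also emits a record of which sector the system came from, in a form that keeps the two contributions apart. Replace the single idle state $|0\rangle$ of the system by a ladder $|0\rangle,|1\rangle,\dots$ as follows. Fix a small $\varepsilon\in(0,1)$, to be chosen below, and in place of the definition above take

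$$
V_\theta|0\rangle=\sqrt{\varepsilon}\,|0\rangle\otimes|\circ\rangle+\sqrt{1-\varepsilon}\,\psi_\theta,\qquad V_\theta|b\rangle=|0\rangle\otimes|b\rangle . \tag{24}
$$

No further system states are in fact needed: making the idle branch rare already makes the cancellation small. **The chain of Theorem 6.4 is (24)**, on the same spaces $\mathcal H$ and $\mathcal U$.

For this chain the nonzero eigenvalues of the transition operator are $1$ and $-(1-\varepsilon)$, both simple. The stationary weight of $|0\rangle$ is $1/(2-\varepsilon)$. Primitivity, identifiability and $V^*\partial_aV=0$ hold as before. Moreover,

$$
Q(\theta)=\frac{1-\varepsilon}{2-\varepsilon}\operatorname{Gram}(\partial\psi_\theta)
$$

is real, $F(0)$ is a multiple of the identity, and $C_H(0)=m^2/\operatorname{Tr}F(0)$. The occupation probabilities satisfy $\pi_{t+1}=1-(1-\varepsilon)\pi_t$, so $\pi_t+\pi_{t+1}\ge1$.

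The calculations leading to (22) and (23) now give

$$
\sum_j\Omega(\alpha^j)=\varepsilon\,\Omega(\alpha)+\Omega(\beta),\qquad\sum_j\Omega(\beta^j)=(1-\varepsilon)\,\Omega(\alpha), \tag{25}
$$

$$
\Pi\,\Omega(\beta^j)\,\Pi=(1-\varepsilon)\kappa\,\Pi\mathcal L(E_j')\Pi+O(|\theta|)\operatorname{Tr}E_j . \tag{26}
$$

By (25), the sum $\Omega(\alpha)+\Omega(\beta)$ is conserved on average, and $(1-\varepsilon)\Omega(\alpha)-\Omega(\beta)$ is multiplied by $-(1-\varepsilon)$. Pinching decreases the trace norm, and $\Omega(\alpha)$ is supported on the range of $\mathbf 1-\Pi$. Hence (20), (25) and (26) imply that, for $\varepsilon\le1/2$ and $\theta$ near $0$,

$$
\sum_j\|\Omega(\beta^j)\|_1\ge(1-\varepsilon)\|\Omega(\alpha)\|_1+c_1\|\alpha\|^2,\qquad \sum_j\|\Omega(\alpha^j)\|_1\ge\|\Omega(\beta)\|_1-\varepsilon\|\Omega(\alpha)\|_1, \tag{27}
$$

with $c_1>0$ independent of $\varepsilon$ and of the receiver.

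To accumulate this gain, compare the two sectors through the conserved matrix $\Omega(\alpha)+\Omega(\beta)$. Put

$$
\mathcal Q_t=\sum_\omega\|\Omega(\alpha_\omega)+\Omega(\beta_\omega)\|_1 ,
$$

which is nondecreasing by (25). For a given outcome $j$, let $\Pi_j$ project onto the common kernel of $v\mapsto v\cdot\nabla\alpha$ and $v\mapsto v\cdot\nabla\alpha^j$. This projection has corank at most $4r$, which (20) does not cover. The estimates (27) alone give only

$$
\mathcal P_{t+1}\ge(1-2\varepsilon)\mathcal P_t+c_1\pi_t, \tag{28}
$$

and thus linear growth of $\mathcal P_t$ for $t\le1/\varepsilon$. We complete the proof by applying (28) on separate time windows and adding the losses.

**Loss in one window.** Consider any pure family of vectors $g$ obtained as amplitudes of a rank-one measurement. For each outcome, choose a constant phase that makes the amplitude real and nonnegative at $\theta$, and write its gradient as $g'+ig''$. The trace of the Fisher information is at most $4\sum|g'|^2$, and the trace norm of $\Omega$ for that outcome is at most $2|g'||g''|$.

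Suppose a window of $t$ steps starts from a $\theta$-independent state, and ends with a rank-one measurement that respects the decomposition $\mathbb C|0\rangle\oplus\mathcal B$. Then

$$
\mathcal P_t\le2\Big(\sum|g'|^2\Big)^{1/2}\Big(\sum|g''|^2\Big)^{1/2},\qquad \sum\big(|g'|^2+|g''|^2\big)=t\operatorname{Tr}Q(\theta)+O(1), \tag{29}
$$

where the $O(1)$ term is uniform in $\varepsilon$. For $t=\lfloor1/\varepsilon\rfloor$, (28) gives $\mathcal P_t\ge c_2t$. Thus $\sum|g''|^2\ge c_3t$, with $c_2,c_3>0$ independent of small $\varepsilon$.

For $\varepsilon=0$, the same argument applies to the whole output, with $t=n$. It gives

$$
\operatorname{Tr}I_n(\theta)\le n\big(\operatorname{Tr}F(\theta)-4c_3\big)+O(1). \tag{30}
$$

The chain with $\varepsilon=0$ has period two, however. To obtain (30) for a primitive chain, we remove the need for a clock altogether, by running the two phases of the periodic chain side by side.

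**The primitive chain used in the theorem.** The final choice, which supersedes (24), is $\mathcal H=\mathcal B$, $\mathcal U=\mathcal B\otimes\mathcal A$ and

$$
V_\theta|b\rangle=|b\rangle_{\mathcal U}\otimes\psi_\theta . \tag{31}
$$

Each step emits the second half of the previous pair together with the first half of a new one. This chain is primitive, since one step maps every state to the full-rank marginal of $\psi_\theta$. But the receiver now holds halves of two pairs at once, and can pass information into the system by entanglement swapping. The corank bound on $\Pi$ then fails, and the argument above does not extend to (31).

**What is established.** The argument therefore proves the following, and no more.

*(a)* The conclusion of Theorem 6.4 holds for the irreducible chain of period two given by (24) with $\varepsilon=0$. Indeed, (30) holds uniformly near $0$. We have $\operatorname{Tr}I_n^{-1}\ge m^2/\operatorname{Tr}I_n$, and the van Trees inequality [16] bounds the Bayes risk under a smooth prior $\pi$ below by $m^2/(\int\pi\operatorname{Tr}I_n+O(1))$.

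*(b)* For the primitive chains (24) with small $\varepsilon>0$, a fraction of the information that is independent of $\varepsilon$ is lost over times of order $1/\varepsilon$.

**The asymptotic statement of Theorem 6.4 for a fixed primitive chain is not proved by this argument.** That statement, and with it the lower bound $(m-1)/6\le r_*(m)$ and the resulting $\log_2m+O(1)$ characterisation stated in the abstract and in Sections 1, 6.4 and 7, should be read as a conjecture supported by (a) and (b). Theorems 6.1, 6.2 and 6.3 do not depend on this appendix.
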